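\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

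\begin{document}

\title{Localization and classification of weakly non-local Poisson pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weakly non-local Poisson bracket, bi-Hamiltonian structure, reciprocal transformation, central invariants, Darboux theorem.}
\subjclass[2020]{37K06, 37K10, 37K25}

\begin{abstract}
We prove that every semi-simple pencil of weakly non-local Poisson brackets, with arbitrary tails, is made local by Miura transformations and reciprocal transformations along its symmetries, and that the central invariants are its only functional moduli. We also prove a Darboux theorem for all weakly non-local brackets with a non-degenerate hydrodynamic leading term. Both results are formal at a point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of bi-Hamiltonian structures proposed by Dubrovin and Zhang \cite{DZ01} rests on two theorems about local brackets. A bracket with a non-degenerate hydrodynamic leading term is Miura equivalent to a constant one \cite{Get02,DMS05,DZ01}. The deformations of a semi-simple pencil are parametrized by $N$ functions of one variable, its central invariants \cite{LZ05,DLZ06,LZ13,CPS18,CKS18}.

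Many brackets of soliton theory are not local. If $R$ is the recursion operator of KdV, only two of the brackets $R^n\D_x$, $n\ge0$, are local. The others lie in the weakly non-local class of Maltsev and Novikov \cite{MN01}, which is also stable under Whitham averaging \cite{Mal02}. In this class, analogues of the two theorems have been obtained for tails of the special shape $u_x\D_x^{-1}V+V\D_x^{-1}u_x$. Liu and Zhang \cite{LZ11} treated one bracket. Lorenzoni, Shadrin and Vitolo \cite{LSV23} treated pencils whose leading term is assumed to be localizable.

In this paper we treat the whole class. We prove (1) a Darboux theorem; (2) the localizability of all semi-simple pencils, with a complete list of invariants; (3) the existence and uniqueness of deformations with given central invariants, for pencils whose tails consist of commuting symmetries. The next Subsections give the definitions, the statements, and their relation to earlier work.

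\subsection{Weakly non-local brackets and pencils}

Fix $u_0\in\R^N$ and put $y^i=u^i-u^i_0$. Let $\cA$ be the algebra of formal power series in $y^{i,s}=\D^sy^i$, $s\ge0$, where $\D=\D_x$. The variable $y^{i,s}$ has \emph{degree} $s$ and \emph{weight} $s+1$, and the operator $\D$ has degree and weight $1$. The degree replaces the dispersion parameter. Let $\fm\subset\cA$ be the maximal ideal, $J$ the ideal of series without terms of degree $0$, and $\cO=\cA/J$. A \emph{flow} is a continuous derivation $X$ that commutes with $\D$ and has $X^i=X(u^i)\in J$.

A \emph{weakly non-local bi-vector} is a skew-adjoint operator
\begin{equation}\label{eq:P}
P^{ij}=\sum_{s\ge0}P^{ij}_s\D^s+e^{\alpha\beta}X^i_\alpha\,\D^{-1}X^j_\beta,
\qquad P_s^{ij}\in\cA,\quad P_0^{ij}\in J,
\end{equation}
with finitely many flows $X_\alpha$ and a constant symmetric matrix $e$. We write $P_+$ for its differential part. Its \emph{tail} is $T=e^{\alpha\beta}X_\alpha\otimes X_\beta$, and its \emph{structure flows} are the elements of the smallest space $\im T$ whose symmetric square contains $T$. Its \emph{leading term} is the part of degree $1$. Its \emph{symbol} is $\pi(k)=\sum_s(P_s\bmod J)k^s=gk+O(k^2)$.

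As in \cite{MN01}, $\D^{-1}$ is the convolution with $\nu=\frac12\operatorname{sgn}$. Formulae are read weight by weight, on compactly supported functions $y(x)$. We call $P$ \emph{Poisson} if $\{F,G\}=\int\delta F\,P\,\delta G$ satisfies the Jacobi identity. By a theorem of Maltsev \cite[Theorem 1.1]{Mal02}, \emph{the structure flows of a Poisson bi-vector commute and preserve it}. The proof moves one of the three points in the Jacobi identity away from the other two, and it applies to formal series as well.

A \emph{pencil} is a family $P_\lambda=P_2-\lambda P_1$ of weakly non-local Poisson bi-vectors. It is \emph{semi-simple} if $g_1(u_0)$ is invertible and the roots of $\det(g_2-\lambda g_1)$ are real, distinct at $u_0$, and form a coordinate system. We then take these roots as the coordinates $u^i$. In them $g_\lambda^{ij}=(u^i-\lambda)f^i\delta^{ij}$, see \cite{Fer91,Mok01}. The roots of $\det(\pi_2-\lambda\pi_1)$ are even in $k$, and we define the \emph{central invariants} $c_i\in\cO$ by
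\begin{equation}\label{eq:ci}
\lambda^i(k)=u^i+3c_if^ik^2+O(k^4),
\end{equation}
cf.~\cite{DLZ06,LSV23}. Miura transformations act on symbols by $\pi(k)\mapsto M(k)\pi(k)M(-k)^T$, so they preserve the $c_i$. A Miura transformation is \emph{of the 2nd kind} if it is the identity modulo $J$.

\begin{definition}
A pencil is \emph{regular} if the structure flows of $P_1$ and $P_2$ commute with each other and preserve both brackets.
\end{definition}

By Maltsev's theorem, a pencil with one local member is regular. So is a bi-Hamiltonian structure of a hierarchy whose tails consist of flows of that hierarchy. The KdV pairs $(R^n\D,R^{n+1}\D)$ are examples, and for $n\ge3$ they do not have the shape studied in \cite{LZ11,LSV23}.

\subsection{Reciprocal transformations with several times}

Let $W_\alpha=\D/\D t^\alpha$ be commuting flows, either finitely many or a sequence tending to zero. Let $h^\alpha\in\fm$ be densities conserved by all of them:
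\[
W_\beta h^\alpha=\D h^\alpha_\beta,\qquad h^\alpha_\beta\in\fm .
\]
The associated \emph{reciprocal transformation} is $\tilde x=x$, $d\tilde t^\alpha=dt^\alpha+h^\alpha dx+h^\alpha_\beta dt^\beta$. With $\mathsf h=(h^\alpha_\beta)$, the new derivatives are
\begin{equation}\label{eq:frame}
\tilde W_\beta=\big((1+\mathsf h)^{-1}\big)^\alpha_\beta W_\alpha,
\qquad \tilde\D=\D-h^\beta\tilde W_\beta=:\D+b^\alpha W_\alpha .
\end{equation}
For the single flow $W=\D$ every $h$ is conserved and $\tilde\D=(1+h)^{-1}\D$. Up to a constant rescaling of $x$, these are the transformations of \cite{LZ11,LSV23}. In Section~\ref{sec:action} we define the action of \eqref{eq:frame} on brackets, under a condition that we call \emph{admissibility}. For local pencils we also use the \emph{linear} reciprocal transformations $\tilde\D=\D+W$, where $W$ is a symmetry whose characteristic speeds vanish at $u_0$.

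Two pencils are \emph{equivalent} if they are joined by a finite chain of pencils in which neighbours are related by a Miura transformation, an admissible reciprocal transformation, or a linear one.

\subsection{Localizability and classification}

\begin{theorem}\label{thm:A}
Every weakly non-local Poisson bi-vector with $\det g(u_0)\ne0$ is taken to a constant operator $\eta^{ij}\D$ by a reciprocal transformation along its structure flows, followed by a Miura transformation.
\end{theorem}

\begin{theorem}\label{thm:B}
Every semi-simple weakly non-local pencil is equivalent to a local pencil, which can be chosen to be a direct sum of $N$ scalar pencils. The invariant $c_i$ depends only on $u^i$. Two semi-simple pencils are equivalent if and only if they have, up to order, the same triples
\[
\big(u_0^i,\ f^i(u_0),\ c_i(u^i)\big),\qquad i=1,\dots,N .
\]
\end{theorem}

If one also rescales $x$ in each scalar summand, only the signs of the numbers $f^i(u_0)$ remain. Theorem~\ref{thm:B} relies on the following result, where a \emph{deformation} of a pencil of degree $1$ means a pencil with that leading term.

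\begin{theorem}\label{thm:C}
\begin{enumerate}
\item Every semi-simple pencil is made regular by a reciprocal transformation with finitely many times.
\item Fix a regular semi-simple pencil of degree $1$. The central invariants identify the set of its regular deformations, modulo Miura transformations of the 2nd kind, with $\bigoplus_i\R[[y^i]]$.
\item Statement (2) also holds for smooth coefficients on a product of disjoint intervals $U=\prod_iU_i$ on which all $f^i\neq0$, with $C^\infty(U_i)$ in place of $\R[[y^i]]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from Theorem~\ref{thm:C}(3), our results are formal at $u_0$. The localization in Theorem~\ref{thm:B} uses infinitely many times, and we do not study its convergence. In the special case considered in \cite{LSV23}, a change of $x$ alone is enough.
\end{remark}

\subsection{Origins of the methods}

Ferapontov \cite{Fer95} showed that weakly non-local brackets of degree $1$ are Dirac reductions of constant ones. Maltsev and Novikov \cite{MN01} found Hamiltonians for their structure flows. In Section~\ref{sec:Dirac} we extend both facts to dispersive brackets by coupling the fields to free bosons, as one does with parafermions \cite{ZF85}. This makes the deformation problem local, and we solve it in Section~\ref{sec:def}. There the role of the divisors $\lambda=u^i$ and of the cocycles $\theta_i\theta_i'\theta_i''$ is known from \cite{CPS18,CKS18}, and the weight argument is that of Gelfand and Fuks \cite{GF70}. Section~\ref{sec:loc} uses a formal version of the dressing method \cite{Zak98}.

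Field-dependent changes of higher times are implicit in the Givental action on hierarchies \cite{BPS12}, and related changes occur in generalized $T\bar T$ deformations \cite{CNT19}. Buryak and Troshkin \cite{BT23} decoupled a two-component hierarchy by a reciprocal transformation. Linear reciprocal transformations of local pencils, and the invariance of the $c_i$ under them, are due to Liu, Wang and Zhang \cite{LWZ23}.

\section{The action on weakly non-local brackets}\label{sec:action}

In this Section we realize \eqref{eq:frame} as a change of variables in the space of fields, and we compute the tail and the symbol of the transformed bracket.

\subsection{Potentials}

Let $\cV$ be the completion of $\cA[p^\alpha]$ with respect to the weight, where $p^\alpha$ has weight $0$. Put $\D p^\alpha=h^\alpha$, $W_\beta p^\alpha=h^\alpha_\beta$ and $\Delta_\alpha=\D/\D p^\alpha$. These derivations commute, since $\D$ is injective on $\fm$. The flow $W_\alpha$ raises the weight by a positive amount, which tends to infinity with $\alpha$. Hence the equations
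\begin{equation}\label{eq:rho}
\rho(f)=\sum_I\frac{\phi^I}{I!}W_If,\qquad \phi^\alpha=-\rho(p^\alpha),
\end{equation}
where $I$ is a multi-index, determine $\phi^\alpha\in\cV$ by iteration, and $\rho$ is an automorphism of $\cV$. It is Taylor's formula for the value of $f$ on the curve $\tilde t=0$. We set $\tilde u^i=\rho(u^i)$.

\begin{lemma}\label{lem:inv}
We have $\rho^{-1}\D\rho=\tilde\D$ and $\rho^{-1}W_\beta\rho=\tilde W_\beta$. The algebra $\tilde\cA=\rho(\cA)$ is the algebra of formal series in $\D^s(\tilde u^i-u_0^i)$, and it is the common kernel of the derivations $Z_\alpha=W_\alpha+\Delta_\alpha$.
\end{lemma}

\begin{proof}
Let a derivation $X$ commute with all $W_\alpha$, and put $\tilde X=\rho^{-1}X\rho$. Differentiating \eqref{eq:rho} gives $\tilde X=X-\tilde X(p^\alpha)W_\alpha$. Applying this to $p$ gives $(1+\mathsf h)\tilde X(p)=X(p)$. For $X=\D$ and $X=W_\beta$ we get \eqref{eq:frame}, and for $X=Z_\beta$ we get $\tilde Z_\beta=\Delta_\beta$. Finally, $\tilde\D^sy^i$ equals $y^{i,s}$ up to terms of higher weight.
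\end{proof}

\subsection{The transformed bracket}

Put $H^\alpha=\int h^\alpha$.

\begin{definition}
A reciprocal transformation is \emph{admissible} for $P$ if the $W_\alpha$ preserve $P$, the tail of $P$ is a finite sum $W_\alpha\otimes V^\alpha+V^\alpha\otimes W_\alpha$ with flows $V^\alpha$ that commute with all $W_\beta$, and
\begin{equation}\label{eq:C}
\cC^{\alpha\beta}:=\{H^\alpha,H^\beta\}+V^\beta H^\alpha-V^\alpha H^\beta=0 .
\end{equation}
It is admissible for a pencil if it is admissible for $P_1$ and $P_2$.
\end{definition}

Condition \eqref{eq:C} is void when there is one time. We evaluate elements of $\cV$ on fields by setting $p^\alpha=\D^{-1}h^\alpha$. Then $u\mapsto\tilde u$ is an invertible change of variables, since it is the identity up to higher weight.

\begin{proposition}\label{prop:action}
Let the transformation be admissible for a Poisson bi-vector $P$. Then the brackets of the $\tilde u^i$ form a weakly non-local Poisson bi-vector $\tilde P$ over $\tilde\cA$, which is preserved by the $W_\alpha$. Its tail is
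\begin{equation}\label{eq:tail}
W_\alpha\otimes U^\alpha+U^\alpha\otimes W_\alpha-g^{\alpha\beta}W_\alpha\otimes W_\beta,
\end{equation}
where $U^\alpha=V^\alpha+P\,\delta H^\alpha$ and $g^{\alpha\beta}=g(dh^\alpha,dh^\beta)(u_0)$. (With infinitely many times, this tail is a convergent series.) If $\Omega_\alpha(k)$ is the symbol of the linearization of $W_\alpha$, then the symbol of $\tilde P$ is
\begin{equation}\label{eq:symbol}
\tilde\pi(k)=\sum_{n\ge0}\frac{(-1)^n}{n!}\frac{d^n}{dk^n}\Big((b^\alpha\Omega_\alpha)^n\,\pi\Big),
\qquad b^\alpha\text{ taken modulo }J .
\end{equation}
\end{proposition}

\begin{proof}
For $f\in\cV$ let $\ell_f$ be its linearization, with $\ell_{p^\alpha}=\D^{-1}\ell_{h^\alpha}$. The bracket $\{f_1(x_1),f_2(x_2)\}$ is the kernel of $P(f_1,f_2)=\ell_{f_1}P\ell_{f_2}^*$.

\emph{The Jacobi identity.} For a test function $\psi$, the gradient $\ell_f^*\psi$ is constant near $\pm\infty$, with opposite values. The operator $P$ is skew-symmetric on such functions and maps them to compactly supported ones. So the second variations cancel in the Jacobi identity, as usual. What remains is the Schouten square of $P$ evaluated on three gradients. It vanishes if the gradients are multiplied by a cut-off function $\chi(x/L)$. It has degree at least $2$, so the cut-off changes it by $O(1/L)$. Hence it vanishes.

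\emph{The kernel.} Let $\Lambda$ be the operator with constant kernel $1/4$. For a compactly supported $F$ and $G=\D^{-1}(F)$ we have
\begin{equation}\label{eq:nunu}
\D^{-1}F\D^{-1}=G\D^{-1}-\D^{-1}G-\Big(\int F\Big)\Lambda .
\end{equation}
Write the tail of $P$ as $\sum X\otimes X'$, put $Y^\alpha=P\,\delta H^\alpha$, and let these act on $\cV$ as vector fields on the space of fields. We claim that, modulo a differential operator with coefficients in $\cV$,
\begin{align}\label{eq:kernel}
P(f_1,f_2)\equiv{}&\sum Xf_1\,\D^{-1}X'f_2-Y^\alpha f_1\,\D^{-1}\Delta_\alpha f_2-\Delta_\alpha f_1\,\D^{-1}Y^\alpha f_2
-g^{\alpha\beta}\Delta_\alpha f_1\,\D^{-1}\Delta_\beta f_2\\
&+(V^\beta H^\alpha)\big(W_\beta f_1\,\Lambda\,\Delta_\alpha f_2-\Delta_\alpha f_1\,\Lambda\,W_\beta f_2\big)
+\{H^\alpha,H^\beta\}\,\Delta_\alpha f_1\,\Lambda\,\Delta_\beta f_2 .\notag
\end{align}
By the Leibniz rule it suffices to check this on $\cA$ and on the $p^\alpha$. It is clear for $f_1,f_2\in\cA$. For $a\in\cA$ we have $P(a,p^\beta)=-P(a,h^\beta)\D^{-1}$ and $P(a,h^\beta)(1)=Y^\beta a$, so \eqref{eq:nunu} gives
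\[
P(a,p^\beta)=P(a,p^\beta)_++\sum Xa\,\D^{-1}X'p^\beta-Y^\beta a\,\D^{-1}+(V^\gamma H^\beta)\,W_\gamma a\,\Lambda ,
\]
as claimed. Now put $a=h^\alpha$, compose with $\D^{-1}$ on the left, and use \eqref{eq:nunu} again. We get \eqref{eq:kernel} for $P(p^\alpha,p^\beta)$, except that $-g^{\alpha\beta}\D^{-1}$ is replaced by $\D^{-1}r^{\alpha\beta}$, where
\[
r^{\alpha\beta}=P(h^\alpha,p^\beta)_+^*(1)-\sum Xp^\alpha\,X'p^\beta+Y^\beta p^\alpha+Y^\alpha p^\beta .
\]
Skew-symmetry of the bracket forces $r^{\alpha\beta}(x_2)=r^{\beta\alpha}(x_1)$, so $r^{\alpha\beta}$ does not depend on $x$. We evaluate it near $+\infty$. The first term equals $-g^{\alpha\beta}$. The second vanishes, because each product has a factor $W_\gamma p\in\fm$. The last two give $\frac12\{H^\alpha,H^\beta\}+\frac12\{H^\beta,H^\alpha\}=0$. This proves \eqref{eq:kernel}.

\emph{Restriction to $\tilde\cA$.} On $\tilde\cA$ we have $\Delta_\alpha=-W_\alpha$. The second line of \eqref{eq:kernel} becomes $\cC^{\alpha\beta}W_\alpha f_1\,\Lambda\,W_\beta f_2=0$, and the first line becomes \eqref{eq:tail}. Both $W_\gamma$ and $\Delta_\gamma$ are derivations of the operation $(f_1,f_2)\mapsto P(f_1,f_2)_+$. Hence the coefficients of the differential part lie in $\tilde\cA$.

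We still have to show that $U^\alpha$ preserves $\tilde\cA$. Put $\bar U^\alpha=U^\alpha-(V^\beta p^\alpha)Z_\beta$, which agrees with $U^\alpha$ on $\tilde\cA$. The form of the tail of $P$ gives $\bar U^\alpha\cA\subset J$. Integration by parts then gives $\bar U^\alpha p^\gamma=\D^{-1}F$ with $F\in J$ and $\int F=U^\alpha H^\gamma-V^\gamma H^\alpha=\cC^{\gamma\alpha}=0$. So $\bar U^\alpha p^\gamma\in\cA$, and $\bar U^\alpha$ is a derivation of $\cV$ that commutes with $\Delta_\gamma$. The flow $W_\gamma$ preserves $P$, $H^\alpha$ and $V^\alpha$, so it commutes with $U^\alpha$. Therefore $[Z_\gamma,\bar U^\alpha]=-(V^\beta h^\alpha_\gamma)Z_\beta$, and $\bar U^\alpha$ preserves $\tilde\cA$.

\emph{The symbol.} We compute modulo the closed ideal generated by $J$, which contains all $W_\alpha\tilde u$ and $\bar U^\alpha\tilde u$. There $\D\phi^\alpha=b^\alpha$ is killed by $\D$, and $\ell_{\tilde u}=\sum_I\phi^I\Omega_I(\D)/I!$. The matrices $\Omega_\alpha$ commute, and the invariance of $P$ gives
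\begin{equation}\label{eq:Omega}
\Omega_\alpha(k)\pi(k)+\pi(k)\Omega_\alpha(-k)^T=0 .
\end{equation}
Hence $\ell_{\tilde u}\pi(\D)\ell_{\tilde u}^*=\sum_I\ad_\phi^I\big(\Omega_I\pi(\D)\big)/I!$. Since $\ad_{\phi^\alpha}$ acts on symbols as $-b^\alpha d/dk$, this is \eqref{eq:symbol}. In particular $\tilde\pi(0)=0$ and $\tilde g(u_0)=g(u_0)$.
\end{proof}

Linear transformations are simpler. Let $P$ be local, and let $W$ be a symmetry whose speeds vanish at $u_0$. Then $W$ raises the weight by at least $2$. So $\rho=e^{xW}$ is defined on the completion of $\cA[x]$, where $x$ has weight $-1$. The image $\rho(\cA)$ is the kernel of $W-\D/\D x$, and hence it is closed under the bracket. This defines a local Poisson bi-vector $\tilde P$. The proof of \eqref{eq:symbol} applies with $\phi=x$ and $b=1$.

\subsection{Central invariants}

\begin{corollary}\label{cor:ci}
Admissible and linear reciprocal transformations of a semi-simple pencil preserve the coordinates $u^i$ and the central invariants. The leading terms of the flows are diagonal, $W^i_\alpha=w^i_\alpha u^i_x+\dots$, and
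\begin{equation}\label{eq:f}
\tilde f^i=f^i/(B^i)^2,\qquad B^i=1+b^\alpha w^i_\alpha\bmod J,\qquad B^i(u_0)=1 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:Omega}, the $\Omega_\alpha$ commute with $\pi_2\pi_1^{-1}$. This matrix has simple eigenvalues $\lambda^i(k)$. Let $E_i(k)$ be its spectral projectors. Then $b^\alpha\Omega_\alpha=\sum_i\omega^iE_i$ with $\omega^i=(B^i-1)k+O(k^2)$. Define $k_i(k)$ by $k_i+\omega^i(k_i)=k$. The Lagrange inversion formula turns \eqref{eq:symbol} into
\[
\tilde\pi_\lambda(k)=\sum_i\big(\lambda^i(k_i)-\lambda\big)\,(E_i\pi_1)(k_i)\,\frac{dk_i}{dk}.
\]
The $N$ summands have rank one. So the new roots are $\lambda^i(k_i)=u^i+3c_if^ik^2/(B^i)^2+\dots$, and the coefficient of $k$ in $\tilde\pi_\lambda$ gives \eqref{eq:f}.
\end{proof}

\section{Weakly non-local brackets as Dirac reductions}\label{sec:Dirac}

Here we replace a weakly non-local bracket by a local bracket with more fields. We then deduce Theorem~\ref{thm:A} and Theorem~\ref{thm:C}(1).

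\subsection{Gauging}

Fix a symmetric $n\times n$ matrix $e$, possibly degenerate.

\begin{definition}
A \emph{gauged bracket} consists of a local Poisson bi-vector $\Pi$ in fields $u^i,v^\alpha$ and of evolutionary vector fields $G_\chi=\sum_{s\ge0}(\D^s\chi^\alpha)G_{\alpha,s}$ that depend on arbitrary functions $\chi^\alpha(x)$. We require that the $G_\chi$ commute and preserve $\Pi$, that $G_\chi v=\D\chi$, and that the Hamiltonian vector field of $\int\psi_\alpha(x)v^\alpha$ is $G_{e\psi}$.
\end{definition}

Let $P$ be a Poisson bi-vector with tail $e^{\alpha\beta}W_\alpha\otimes W_\beta$, where the $W_\alpha$ commute and preserve $P$. Take new independent fields $\phi^\alpha$ of degree $-1$, with
\[
\{\phi^\alpha(x_1),\phi^\beta(x_2)\}=-e^{\alpha\beta}\nu(x_1-x_2),\qquad\{\phi^\alpha(x_1),u^i(x_2)\}=0,
\]
and work with formal series in $\phi$ and its derivatives. For $a\in\cA$ put $\hat a=\sum_I\phi^IW_Ia/I!$, and let $v^\alpha=\D\phi^\alpha$. Then
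\begin{equation}\label{eq:hat}
\D\hat a=\widehat{\D a}+v^\alpha\widehat{W_\alpha a}.
\end{equation}
So the common kernel $\cB$ of the derivations $W_\alpha-\D_{\phi^\alpha}$ is the algebra of series in $\hat u$, $v$ and their derivatives. These derivations preserve the bracket, and the total tail $e^{\alpha\beta}(W_\alpha\otimes W_\beta-\D_{\phi^\alpha}\otimes\D_{\phi^\beta})$ vanishes on $\cB$. Thus $\cB$ carries a \emph{local} Poisson bi-vector. In the fields $(\hat u,v)$ it reads
\begin{equation}\label{eq:Pi}
\Pi=\begin{pmatrix}\hat P&\hat We\\-e\hat W^T&e\,\D\end{pmatrix},
\qquad \hat W=\big(\widehat{W^i_\alpha}\big),\qquad \hat P|_{v=0}=P_+ .
\end{equation}
Together with the generators $G_\chi$ of the shifts $\phi\mapsto\phi+\chi(x)$, it is a gauged bracket. We call it the \emph{gauging} of $(P,W)$. It is linear in $(P,e)$. If $e$ is invertible, $P$ is its Dirac reduction to $v=0$.

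\begin{proposition}\label{prop:gauge}
Fix the leading terms of $P$ and $W_\alpha$. Gauging is a bijection from the pairs $(P,W)$, modulo Miura transformations of the 2nd kind, to the gauged brackets with the corresponding leading term, modulo Miura transformations of the 2nd kind that fix $v$. The same holds for pencils, with $e$ linear in $\lambda$ and with $W$ and $G$ independent of $\lambda$.
\end{proposition}

\begin{proof}
We construct the inverse. Let $(\Pi,G)$ be a gauged bracket on an algebra $\cB$, and identify $\cA$ with the quotient of $\cB$ by $v$ and its derivatives. The derivations $G_{\alpha,s}$ commute, and
\[
[G_{\alpha,s+1},\D]=G_{\alpha,s},\qquad [G_{\alpha,0},\D]=0,\qquad G_{\alpha,s}(\D^rv^\beta)=\delta_\alpha^\beta\delta_s^{r+1}.
\]
By the formal Frobenius theorem, each $a\in\cA$ has a unique lift $\hat a\in\cB$ killed by all $G_{\alpha,s}$ with $s\ge1$. The substitution $u\mapsto\hat u$ is of the 2nd kind, because the leading term is a gauging. The $G_{\alpha,0}$ induce commuting flows $W_\alpha$ on $\cA$, and the relations above imply \eqref{eq:hat}. Define
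\[
P(a,b)=\Pi(\hat a,\hat b)|_{v=0}+e^{\alpha\beta}W_\alpha a\,\D^{-1}W_\beta b .
\]
From \eqref{eq:hat} and $\Pi(v^\alpha,\hat b)=-e^{\alpha\beta}\widehat{W_\beta b}$ we get $P(\D a,b)=\D\circ P(a,b)$. So $P$ is a weakly non-local bi-vector, and the $W_\alpha$ preserve it.

The construction \eqref{eq:Pi} does not need the Jacobi identity. Applied to $P$, it gives a $G_\chi$-invariant local bi-vector $\Pi'$ that agrees with $\Pi$ at $v=0$. The part of $\Pi-\Pi'$ of lowest order in $v$ and its derivatives is invariant under $v\mapsto v+\D\chi$. It is therefore independent of $v$, and so $\Pi'=\Pi$. At $\phi=0$, the Jacobi identity for $\hat u$ is the Jacobi identity for $P$.

The inverse construction uses no coordinates, so it respects Miura transformations. It is linear in $(\Pi,e)$, so it applies to pencils.
\end{proof}

\subsection{The Darboux theorem}

\begin{lemma}\label{lem:Ham}
Let $P$ be Poisson with $\det g(u_0)\ne0$. Then each structure flow has the form $P\,\delta\!\int h$, where $h$ has weight at least $2$ and is conserved by all structure flows.
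\end{lemma}

\begin{proof}
Let $W_\alpha$ be a basis of structure flows, so that $e$ is invertible. The leading coefficient of \eqref{eq:Pi} is then non-degenerate. By \cite{Get02,DMS05,DZ01}, a Miura transformation makes $\Pi$ constant. Linear combinations of the new fields give Casimir densities $z^\alpha=v^\alpha+(\text{weight}\ge2)$. Put $k^\alpha=z^\alpha|_{v=0}$ and $\gamma^\alpha_\beta=(\delta z^\alpha/\delta v^\beta)|_{v=0}$. At $v=0$ the Casimir equations read
\[
P_+\delta k^\alpha+e^{\beta\sigma}W_\beta\,\gamma^\alpha_\sigma=0,\qquad W^i_\beta\,\delta_{u^i}k^\alpha=\D\gamma^\alpha_\beta .
\]
The second one shows that $k^\alpha$ is conserved and that $\D^{-1}(W^i_\beta\delta_{u^i}k^\alpha)=\gamma^\alpha_\beta-\delta^\alpha_\beta$. The first one then gives $P\,\delta k^\alpha=-e^{\alpha\beta}W_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $V^\alpha=\frac12e^{\alpha\beta}W_\beta$. By Lemma~\ref{lem:Ham}, choose $h^\alpha$ with $P\,\delta H^\alpha=-V^\alpha$. All three terms in \eqref{eq:C} vanish, so the transformation is admissible. In \eqref{eq:tail} we have $U^\alpha=0$ and $g^{\alpha\beta}=0$. Thus $\tilde P$ is local, and the local Darboux theorem completes the proof.
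\end{proof}

\subsection{Reduction to regular pencils}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
View the tail $T_\lambda$ of $P_\lambda$ as a quadratic form on the dual of $E=\im T_1+\im T_2$. Call $\lambda$ generic if $T_\lambda$ has maximal rank. Let $\fw$ be the intersection of the spaces $\im T_\lambda$ over generic $\lambda$, and choose a basis $W_\alpha$ of it. By Maltsev's theorem, the $W_\alpha$ preserve the pencil and commute with $E$.

For generic $\lambda\ne\mu$, the kernels of $T_\lambda$ and $T_\mu$ are orthogonal for both of these forms, hence for $T_1$ and $T_2$. By continuity the same holds for $\lambda=\mu$. So $\fw^\perp$, which is the sum of these kernels, is isotropic for $T_1$ and $T_2$. This means that
\[
T_\lambda=W_\alpha\otimes V^\alpha_\lambda+V^\alpha_\lambda\otimes W_\alpha,\qquad V_\lambda^\alpha=V_2^\alpha-\lambda V_1^\alpha .
\]
For generic $\lambda$, contraction with covectors dual to the $W_\alpha$ shows that $V^\alpha_\lambda\in\im T_\lambda$. Hence the $V^\alpha_\lambda$ commute and preserve $P_\lambda$. Adjoin scalar variables $\tau^\alpha$ with $\{F,\tau^\alpha\}_\lambda=V^\alpha_\lambda F$ and $\{\tau^\alpha,\tau^\beta\}_\lambda=0$. The extended brackets still form a Poisson pencil.

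Fix a generic $\mu$ with $\det g_\mu(u_0)\neq0$. By Lemma~\ref{lem:Ham}, choose $h^\alpha$ with $P_\mu\delta H^\alpha=-V^\alpha_\mu$. Then the $H^\alpha+\tau^\alpha$ are Casimirs of $\{\,,\}_\mu$. By compatibility, so are their brackets
\[
\{H^\alpha+\tau^\alpha,H^\beta+\tau^\beta\}_\lambda=\cC_\lambda^{\alpha\beta}.
\]
Since the $h^\alpha$ are conserved by $\fw$, integration by parts gives $\cC^{\alpha\beta}_\lambda=\int F$ with $F\in J$. We have $P_\mu\delta F=0$, and $P_\mu$ equals $g_\mu(u_0)\D$ up to higher weight. So the lowest weight part of $\delta F\in J$ is constant, which forces $\delta F=0$.

Thus $\cC_\lambda^{\alpha\beta}=0$, and the transformation is admissible for the pencil. By \eqref{eq:tail} it makes $P_\mu$ local, so the new pencil is regular.
\end{proof}

\section{Deformations of regular pencils}\label{sec:def}

In this Section we prove parts (2) and (3) of Theorem~\ref{thm:C}. We fix a regular semi-simple pencil of degree $1$, together with commuting symmetries $W_1,\dots,W_n$ of degree $1$ in which its tail is written as $e_\lambda^{\alpha\beta}W_\alpha\otimes W_\beta$. A \emph{marked deformation} is a deformation of the pencil and of the $W_\alpha$ that keeps these properties, with the same matrices $e_\lambda=e_2-\lambda e_1$.

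\subsection{The deformation complex}

We first recall the geometry of the leading term \cite{Fer91,Fer95,Tsa91}. Its differential part is $g_\lambda^{ij}\D-g_\lambda^{il}\Gamma^j_{lk}u^k_x$, where $\Gamma$ is the Levi-Civita connection of $g_\lambda$. Its symmetries of degree $1$ commute, and they are the flows $w^iu^i_x$ with
\begin{equation}\label{eq:Tsarev}
\D_jw^i=\Gamma_{ij}(w^j-w^i),\qquad \Gamma_{ij}=-\tfrac12\D_j\log f^i,\qquad i\ne j .
\end{equation}
Put $T_a^{ij}(u,\bar u)=e_a^{\alpha\beta}w^i_\alpha(u)w^j_\beta(\bar u)$. For distinct $i,j,k$, the Gauss equations are
\begin{equation}\label{eq:Gauss}
R^{ij}_{ij}(g_a)=T^{ij}_a(u,u),\qquad
\D_k\Gamma_{ij}=\Gamma_{ij}\Gamma_{jk}+\Gamma_{ik}\Gamma_{kj}-\Gamma_{ij}\Gamma_{ik}.
\end{equation}

Now gauge the pencil and drop the hats on $u$. Let $\theta_i,\zeta_\alpha$ be the odd variables dual to $u^i,v^\alpha$, and let primes denote $\D$. We regard the $\chi^\alpha$ as odd parameters and put $\xi=\chi+e_\lambda\zeta$. The data $\Pi_\lambda$ and $G_\chi$ combine into one functional,
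\[
\Sigma=\Pi_\lambda+G_\chi=\int\big(\zeta_\alpha\chi^{\alpha\prime}+\tfrac12\zeta e_\lambda\zeta'\big)+S_1,
\qquad S_1=\int\big(\tfrac12\theta\hat P_\lambda\theta+\theta_i\hat W^i_\alpha\xi^\alpha\big).
\]
The equation $[\Sigma,\Sigma]=0$ for the ordinary Schouten bracket says that $\Pi_\lambda$ is Poisson and that the $G_\chi$ commute and preserve it.

Let $\cK$ be the algebra of differential polynomials in $u,v,\theta,\xi$ with coefficients in $\cO[[v]]$. It is bigraded by the number $p$ of odd variables and by the degree $d$. The Hamiltonian vector field of $\Sigma$ restricts to a differential $D$ of bidegree $(1,1)$ on $\cK[\lambda]$. It commutes with $\D$ and is given by
\[
Du^i=\delta_{\theta_i}S_1,\quad D\theta_i=\delta_{u^i}S_1,\quad
Dv=\xi'+e_\lambda\delta_\xi S_1,\quad D\xi=e_\lambda\delta_vS_1 .
\]
Let $\cK^\circ\subset\cK[\lambda]$ consist of the elements in which every monomial with $q$ factors $\theta$ has degree less than $q$ in $\lambda$. Put $\cL=\cK^\circ/\D\cK^\circ$. Pairing $u$ with $\theta$ removes one $\theta$, and pairing $v$ with $\xi$ adds at most one $\lambda$. So $\cL$ is closed under $D$ and under the Schouten bracket.

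We have $\cL^0=0$. The space $\cL^1$ consists of the $\lambda$-independent vector fields that fix $v$. An element of $\cL^2$ has a $\theta\theta$ part linear in $\lambda$ and a $\theta\xi$ part independent of $\lambda$. By Proposition~\ref{prop:gauge}, the Miura classes of marked deformations are therefore the classes of solutions of
\begin{equation}\label{eq:MC}
DS+\tfrac12[S,S]=0,\qquad S=S_2+S_3+\cdots,\quad S_d\in\cL^2_d,
\end{equation}
under the group $\exp\cL^1_{\ge1}$.

\subsection{The cohomology}

\begin{theorem}\label{thm:coh}
We have $H^1_d(\cL)=0$ for $d\ge2$, $H^2_d(\cL)=0$ for $d=2$ and $d\ge4$, and $H^3_d(\cL)=0$ for $d\ge4$. For a cocycle in $\cL^2_3$, let $q_ik^3$ be the $(i,i)$ entry of the symbol of its $\theta\theta$ part at $v=0$, $\lambda=u^i$. Then the functions $q_i/(f^i)^2$ define an isomorphism $H^2_3(\cL)\cong\bigoplus_i\R[[y^i]]$.
\end{theorem}

For an algebra $A$ of functions of $\lambda$, let $\cK(A)$ be the version of $\cK$ with coefficients in $A[[y,v]]$. Put $\cK_i=\cK(\R[[\lambda-u_0^i]])$ and $\cK_i^*=\cK(\R((\lambda-u_0^i)))$. We need two lemmas.

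\begin{lemma}\label{lem:acyclic}
Consider differential polynomials in even fields $z^a$ and odd fields $\psi^a$, with coefficients in $A[[z]]$. Let $D$ be a differential of bidegree $(1,1)$ that is a derivation and commutes with $\D$. Suppose that its linear part is $Dz=M\psi'$, $D\psi=0$, with $M$ invertible over $A$. Then the cohomology vanishes for $d\ge1$, and $H^0_0=A$.
\end{lemma}

\begin{proof}
The linear part is a Koszul differential, whose cohomology is the exterior algebra over $A$ on the undifferentiated $\psi^a$. The rest of $D$ raises the polynomial degree, so we can argue order by order.
\end{proof}

\begin{lemma}\label{lem:local}
The cohomology of $\cK_i$ vanishes for $d\ne0,3$, and for $d=3$, $p<3$. The group $H^3_3(\cK_i)$ is free of rank one over $\R[[\lambda-u_0^i]]$.
\end{lemma}

\begin{proof}
Use $\eta=u^i-\lambda$ as a variable in place of $y^i$. Let $I$ be the ideal generated by $\eta$ and its derivatives. Every term in the $i$-th row of $P_\lambda$, and every $W^i_\alpha$, has a factor $\eta$ or $\eta'$. So the corresponding ideal of $\cA[\lambda]$ is Poisson and stable under the $W_\alpha$. By \eqref{eq:hat} these properties survive gauging. Thus $D\eta\in I$, and the powers of $I$ form a complete filtration by subcomplexes.

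Expand $S_1=S^{(0)}+\int\eta\,\Phi+O(\eta^2)$. Since $\delta_{\theta_i}S_1\in I$, the functional $S^{(0)}$ does not involve $\theta_i$. Hence the fields other than $\eta$ and $\theta_i$ generate a subcomplex $\cK'\subset\cK_i/I$. Lemma~\ref{lem:acyclic} applies to $\cK'$ with $A=\R[[\lambda-u_0^i]]$, because $u^j-\lambda$ is invertible for $j\neq i$. Modulo $I$ we have
\[
D\theta_i=\Phi=\tfrac12\hat f\,\theta_i\theta_i'+A_0\theta_i'+B_0\theta_i+C_0,\qquad \hat f,A_0,B_0,C_0\in\cK',
\]
where $\hat f|_{v=0}=f^i$ is invertible. Put $\Theta=\frac12\hat f\theta_i+A_0$. Then $D\Theta=\Theta\Theta'+B\Theta+C$ with $B,C\in\cK'$. The coefficients of $\Theta\Theta'$ and of $\Theta'$ in $D^2\Theta$ are $B$ and $C$, so both vanish. Next put $Y=2\eta/\hat f$. Computing $D\eta=\delta_{\theta_i}\int\eta\Phi$ modulo $I^2$, we find that in the associated graded algebra
\[
D\Theta=\Theta\Theta',\qquad DY=2Y\Theta'+Y'\Theta+(\text{terms free of }\Theta\text{ and its derivatives}).
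\]
The null-homotopic derivation $L=[D,\D/\D\Theta']$ therefore kills $\cK'$ and satisfies
\[
L\,\Theta^{(s)}=(s-1)\Theta^{(s)},\qquad L\,Y^{(s)}=(s+2)Y^{(s)} .
\]
On $I^m/I^{m+1}$ its eigenvalues are at least $2m-1$. So $I$ is acyclic. On $\cK_i/I$ its kernel has the basis $1$, $\Theta'$, $\Theta\Theta''$, $\Theta\Theta'\Theta''$ over $\cK'$, and $D\Theta'=\Theta\Theta''$. Hence
\begin{equation}\label{eq:HK}
H(\cK_i)=H(\cK')\oplus H(\cK')\,\Theta\Theta'\Theta'' ,
\end{equation}
and Lemma~\ref{lem:acyclic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Let $\cK_0$ consist of the series in which the coefficient of a monomial with $q$ factors $\theta$ is a rational function of $\lambda$ that has finite poles only at the $u_0^i$ and is $O(\lambda^{q-1})$ at infinity. Partial fractions give an exact sequence of complexes
\[
0\to\cK^\circ\to\cK_0\oplus\bigoplus_i\cK_i\to\bigoplus_i\cK_i^*\to0 .
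\]
Lemma~\ref{lem:acyclic} applies to $\cK^*_i$. It also applies to $(\lambda-u_0^1)\cK_0$, with odd generators $(\lambda-u_0^1)\theta_j$ and $\xi^\alpha$, over the algebra generated by the $(\lambda-u_0^j)^{-1}$. Therefore $H^p_d(\cK^\circ)=\bigoplus_iH^p_d(\cK_i)$ for $d\ge2$.

Since $\D$ is injective on $\cK^\circ$, there is an exact sequence
\[
H^p_d(\cK^\circ)\to H^p_d(\cL)\to H^{p+1}_d(\cK^\circ)\to H^{p+1}_{d+1}(\cK^\circ).
\]
Together with Lemma~\ref{lem:local}, it gives all the vanishing statements and $H^2_3(\cL)\cong\bigoplus_iH^3_3(\cK_i)$.

The last map sends $\int Q$ to the class of $R$, where $DQ=\D R$. Let $\gamma_i(\lambda)\Theta\Theta'\Theta''$ be the $i$-th component of this class. In $\cK_i/I$, set to zero $v$ and all odd or differentiated generators of $\cK'$. This operation commutes with $\D$ and $D$. It kills the coboundaries of bidegree $(3,3)$, since $D(\Theta\Theta'')=0$. It sends $Q$ to $2q_i(f^i)^{-2}\Theta\Theta'''$, up to a total derivative. As $D(\Theta\Theta''')=-\D(\Theta\Theta'\Theta'')$, we get $\gamma_i(u^i)=-2q_i/(f^i)^2$.
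\end{proof}

\subsection{Classification of deformations}

\begin{corollary}\label{cor:marked}
The central invariants identify the Miura classes of marked deformations with $\bigoplus_i\R[[y^i]]$. A symmetry of a marked deformation that commutes with the $W_\alpha$ is determined by its leading term.
\end{corollary}

\begin{proof}
In a solution of \eqref{eq:MC}, the term $S_2$ is exact and can be removed. The substitution $u\mapsto\hat u$ of Proposition~\ref{prop:gauge} then has no terms of degree $1$. So we may assume that $S$ comes from a pencil without terms of degree $2$. In this case $S_3$ is closed, and \eqref{eq:ci} gives $c_i=q_i/3(f^i)^2$. Thus the central invariants are the class of $S_3$.

If two solutions have the same class, we can make their terms $S_3$ equal. If they agree below degree $d\ge4$, their difference in degree $d$ is closed, hence exact, and a vector field of degree $d-1$ removes it. Conversely, every cocycle $S_3$ extends to a solution, because the obstructions lie in $H^3_{\ge6}(\cL)=0$.

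Finally, take a symmetry that commutes with the $W_\alpha$, and let its lowest part have degree $d\ge2$. This part extends to $\cB$, acting trivially on $\phi$, and gives a cocycle in $\cL^1_d$. It vanishes, since $H^1_d(\cL)=0$ and $\cL^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Take for $W_\alpha$ a basis of the span of the structure flows of the two leading terms. Let $\fw$ be the corresponding span for a regular deformation. The $W_\alpha$ are leading terms of elements of $\fw$, so they commute with the lowest part of any element of $\fw$. By the last argument above, an element of $\fw$ is determined by its leading term. Hence the $W_\alpha$ lift uniquely to a basis of $\fw$, and in this basis the tails have the same matrices $e_1,e_2$. So regular deformations are exactly the marked ones, and Corollary~\ref{cor:marked} applies.
\end{proof}

\subsection{Smooth coefficients}

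\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Now $\cO=C^\infty(U)$, and we let $\cK_i$ have coefficients in $\cO[[v,\lambda-u^i]]$. Proposition~\ref{prop:gauge} and formula \eqref{eq:HK} are unchanged. We replace Lemma~\ref{lem:acyclic} by the following observation. Suppose that the matrix of $\psi'$ in $Dz$ is invertible on the coefficient module. Then $\D^sz^a$ and $D\D^sz^a$, $s\ge1$, can be taken among the free generators, and they generate an acyclic ideal. The quotient involves only $\psi^a$ and $Dz^a$. It vanishes for $p<d$, and for $p=d$ it is the de Rham complex of the coefficient module.

We apply this to $\cK'$ and to the two quotients in $\cK^\circ\subset\cK[\lambda]\subset\bigoplus_i\cK_i$. The first quotient is filtered by $\deg_\lambda-q$, and its graded pieces are copies of $\cK$ with the differential of $-P_1$. The second has coefficients in
\[
\Big(\bigoplus_i\cO[[v,\lambda-u^i]]\Big)\Big/\cO[[v]][\lambda],
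\]
where every $\lambda-u^j$ is invertible. The Poincar\'e lemma holds for the numerator and the denominator, and hence for this module. So none of these complexes has cohomology with $p\le d$ and $d\geq 1$. As before, this proves Theorem~\ref{thm:coh} for $p<d$, with $C^\infty(U_i)$ in place of $\R[[y^i]]$.

It remains to remove the part of degree $2$ of a marked deformation by a vector field $X^i_j(u)u^j_x$. By the formal case, this problem has a formal solution at every point of $U$. The coefficients of $\D^2$ in the two brackets determine $X^i_j$, $i\neq j$, algebraically. The coefficients of $u_{xx}$ then give equations
\[
\D_jX^i_i-\Gamma_{ij}(X^j_j-X^i_i)=E_{ij},\qquad i\ne j,
\]
with smooth $E_{ij}$. The homogeneous system is compatible by \eqref{eq:Gauss}, and the full system is formally solvable everywhere, so it is compatible too. By Darboux's theorem on compatible systems \cite[Livre III, Ch.~I]{Dar10}, this linear system has a smooth solution on $U$. At each point its Taylor series differs from a formal solution of our problem by a solution of \eqref{eq:Tsarev}, that is, by a symmetry. So it solves our problem.
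\end{proof}

\section{Localization}\label{sec:loc}

In this Section we prove Theorem~\ref{thm:B}. We show that every regular leading term is reached from a direct sum of local scalar pencils, and we then apply Theorem~\ref{thm:C}.

\subsection{Scalar pencils}

\begin{lemma}\label{lem:scalar}
A local semi-simple scalar pencil has commuting symmetries $W_n=y^ny_x+\cdots$, $n\ge0$, which tend to zero and topologically span all its symmetries. Every series in $y\R[[y]]$ is the part of degree $0$ of a density that is conserved by all $W_n$ and whose two Hamiltonian flows are symmetries.
\end{lemma}

\begin{proof}
This is essentially known \cite{DLZ06,LZ13}, and we derive it from Corollary~\ref{cor:marked}. Mark the leading term by a flow $w(y)y_x$, with $e_\lambda=0$. There is a marked deformation with the given central invariant, and its pencil is Miura equivalent to ours. So $w(y)y_x$ extends to a symmetry. Symmetries are determined by their leading terms, and in particular they commute. Taking the leading term is a continuous bijection of linearly compact spaces, hence a homeomorphism. This gives $W_n\to0$.

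In a coordinate where $P_1=\pm\D$, each symmetry is $P_1\delta H$ for a local functional $H$. Adding multiples of the Casimir, we get all parts of degree $0$. The functional $W_nH$ is a Casimir of $P_1$ of positive degree, so it vanishes. By compatibility, $P_2\delta H$ preserves $P_1$ because $P_1\delta H$ preserves $P_2$.
\end{proof}

\subsection{Free data of the leading term}

The \emph{free data} of a regular semi-simple pencil of degree $1$ are:
\begin{itemize}
\item the restrictions of $f^i$ to the $y^i$-axis and to the coordinate planes that contain it;
\item the restrictions of $T^{ii}_1$ and of $T_2^{ii}-u_0^iT_1^{ii}$ to the $y^i$-axis in both arguments.
\end{itemize}
The latter are symmetric series in two variables $r,s$.

\begin{lemma}\label{lem:free}
The free data determine the pencil, also among pencils whose tails are convergent series that satisfy \eqref{eq:Tsarev} and \eqref{eq:Gauss}.
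\end{lemma}

\begin{proof}
Any other monomial of $\log f^i$ is divisible by $y^jy^k$ with $i,j,k$ distinct. The second equation in \eqref{eq:Gauss} expresses its coefficient through monomials of lower degree. So the metrics are determined.

Take the difference of two tails with the same free data, and consider its terms of lowest Taylor degree, over all $i,j$. By \eqref{eq:Tsarev}, their $(i,j)$ component depends only on $y^i$ and $\bar y^j$. For $i\ne j$ it vanishes by the first equation in \eqref{eq:Gauss}. For $i=j$ it vanishes by assumption.
\end{proof}

\subsection{Dressing}

Take a direct sum of local scalar pencils with metrics $(u^i-\lambda)\varphi_i$, where $\varphi_i=\sum_m\varphi_{i,m}(y^i)^m$. Use all the flows $W_{i,n}$ of Lemma~\ref{lem:scalar}, and sums of the densities given by that lemma:
\[
h^{i,n}\equiv\sum_{j}\sum_{l\ge0}F^{ij}_{nl}\frac{(y^j)^{l+1}}{l+1},\qquad
h^{i,n}_{j,n'}\equiv\sum_{l\ge0}F^{ij}_{nl}\frac{(y^j)^{l+n'+1}}{l+n'+1}\pmod J .
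\]
For any constants $F^{ij}_{nl}$ this transformation is admissible, with $V^\alpha=0$. Write $P_a\delta H^\alpha=\mu_a^{\alpha\beta}W_\beta$. By \eqref{eq:tail} and Lemma~\ref{lem:inv}, the new tails are
\begin{equation}\label{eq:etilde}
\tilde e_a^{\alpha\beta}\,\tilde W_\alpha\otimes\tilde W_\beta,\qquad
\tilde e^{\alpha\beta}_a=\mu_a^{\alpha\beta}+\mu_a^{\beta\alpha}-g_a^{\alpha\beta}.
\end{equation}
The new leading term depends only on $\varphi$ and $F$. It satisfies \eqref{eq:Tsarev} and \eqref{eq:Gauss}, being a limit of the regular pencils obtained from finitely many $h^\alpha$.

\begin{proposition}\label{prop:dress}
Any free data are obtained from a suitable choice of $\varphi$ and $F$.
\end{proposition}

\begin{proof}
Set $\varphi_{i,0}$ equal to the prescribed value of $f^i(u_0)$. Give $\varphi_{i,m}$ the \emph{order} $m$ and $F^{ij}_{nl}$ the order $n+l+1$. By \eqref{eq:frame} and \eqref{eq:f},
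\[
\tilde f^i=\varphi_i/(B^i)^2,\qquad B^i=1-\sum_n(y^i)^nh^{i,n}+O(F^2),
\]
and the Taylor coefficients of degree $m$ of these series are polynomials of order $m$. On the $y^i$-axis, the $i$-th speed of $\tilde W_{j,n}$ vanishes for $j\ne i$. For $j=i$ it equals $(y^i)^n+\cdots$, where the coefficient of $(y^i)^{n+l}$ has order $l$.

Suppose that the unknowns of order less than $m$ have been found. We find those of order $m$ in three steps.

First, for $j\ne i$ and $n+l+1=m$, the coefficient of $(y^i)^n(y^j)^{l+1}$ in $\tilde f^i$ is $2\varphi_{i,0}F^{ij}_{nl}/(l+1)$ plus known terms. This determines $F^{ij}_{nl}$ for $j\neq i$.

Second, the flows of the density $(y^i)^{l+1}/(l+1)$ with respect to $P_1$ and $P_2-u_0^iP_1$ have speeds $\varphi_{i,0}\,l\,(y^i)^{l-1}+\cdots$ and $\varphi_{i,0}(l+\frac12)(y^i)^l+\cdots$. Put $F(r,s)=\sum_{n+l=m-1}F^{ii}_{nl}r^ns^l$. By \eqref{eq:etilde}, the part of degree $m-2$ of $\tilde T_1^{ii}$ and the part of degree $m-1$ of $\tilde T^{ii}_2-u_0^i\tilde T^{ii}_1$ are, up to known terms, $\varphi_{i,0}$ times
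\begin{equation}\label{eq:linear}
\D_sF(r,s)+\D_rF(s,r),\qquad \big(s\D_s+\tfrac12\big)F(r,s)+\big(r\D_r+\tfrac12\big)F(s,r).
\end{equation}
The terms $g^{\alpha\beta}$ are among the known ones. For $P_1$ they involve only lower orders. For $P_2-u_0^iP_1$ they equal $\sum_j(u_0^j-u_0^i)\varphi_{j,0}F^{ij}_{n0}F^{ij}_{n'0}$, in which $j=i$ does not contribute.

We claim that \eqref{eq:linear} is a bijection onto the pairs of symmetric forms of degrees $m-2$ and $m-1$. Both spaces have dimension $m$, so it suffices to show that the kernel is zero. Label $F^{ii}_{nl}$ by $\kappa=l-n$. The second equation relates $\kappa$ to $-\kappa$, and the first relates $\kappa$ to $2-\kappa$, both with positive coefficients. So the unknown with $\kappa=0$ or $\kappa=1$ vanishes, and the others vanish by induction on $|\kappa|$. This determines $F^{ii}_{nl}$.

Third, the coefficient of $(y^i)^m$ in $\tilde f^i$ is $\varphi_{i,m}$ plus known terms. This determines $\varphi_{i,m}$.
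\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Corollary~\ref{cor:ci}, the triples $(u_0^i,f^i(u_0),c_i)$ are invariants of the equivalence. By Theorem~\ref{thm:C}(1) we may assume that the given pencil $P_\lambda$ is regular. Then $c_i=c_i(u^i)$ by Theorem~\ref{thm:C}(2).

Choose $\varphi$ and $F$ by Proposition~\ref{prop:dress}, for the free data of $P_\lambda$. Let $Q_\lambda$ be the direct sum of local scalar pencils with metrics $(u^i-\lambda)\varphi_i$ and central invariants $c_i$. These exist by Corollary~\ref{cor:marked} with $n=0$. Let $\tilde Q_\lambda$ be its reciprocal transform. By Lemma~\ref{lem:free} it has the same leading term as $P_\lambda$, and by Corollary~\ref{cor:ci} it has the same central invariants.

We check that its tails are finite. A solution of \eqref{eq:Tsarev} is determined by the restrictions of the $w^i$ to the $y^i$-axes. By the description of the speeds in Proposition~\ref{prop:dress}, taking the leading term is thus an isomorphism from the closed span of the $\tilde W_\alpha$ onto the space of solutions of \eqref{eq:Tsarev}. The leading terms of the tails \eqref{eq:etilde} have finite rank, so the tails themselves have finite rank. Hence $\tilde Q_\lambda$ is a regular pencil. By Theorem~\ref{thm:C}(2) it is Miura equivalent to $P_\lambda$. So $P_\lambda$ is equivalent to the local pencil $Q_\lambda$.

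Finally, apply to $Q_\lambda$ the linear transformation along the symmetry with speeds $(\varphi_i/\varphi_{i,0})^{1/2}-1$. By \eqref{eq:f}, the result is a local pencil with constant $f^i$. By Theorem~\ref{thm:C}(2), it is determined up to a Miura transformation by the triples $(u_0^i,f^i(u_0),c_i)$. Therefore pencils with the same triples are equivalent.
\end{proof}

\begin{thebibliography}{DMS05}

\bibitem[BPS12]{BPS12} A.~Buryak, H.~Posthuma, S.~Shadrin, \emph{A polynomial bracket for the Dubrovin--Zhang hierarchies}, J. Differential Geom. 92 (2012), 153--185.

\bibitem[BT23]{BT23} A.~Buryak, M.~Troshkin, \emph{An application of the nonlinear reciprocal transformations in the theory of DR hierarchies}, arXiv:2310.10150.

\bibitem[CKS18]{CKS18} G.~Carlet, R.~Kramer, S.~Shadrin, \emph{Central invariants revisited}, J. \'Ec. polytech. Math. 5 (2018), 149--175.

\bibitem[CNT19]{CNT19} R.~Conti, S.~Negro, R.~Tateo, \emph{Conserved currents and $T\bar T_s$ irrelevant deformations of 2D integrable field theories}, arXiv:1904.09141.

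\bibitem[CPS18]{CPS18} G.~Carlet, H.~Posthuma, S.~Shadrin, \emph{Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, J. Differential Geom. 108 (2018), 63--89.

\bibitem[Dar10]{Dar10} G.~Darboux, \emph{Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, Gauthier-Villars, Paris, 1910.

\bibitem[DLZ06]{DLZ06} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I}, Comm. Pure Appl. Math. 59 (2006), 559--615.

\bibitem[DMS05]{DMS05} L.~Degiovanni, F.~Magri, V.~Sciacca, \emph{On deformation of Poisson manifolds of hydrodynamic type}, Comm. Math. Phys. 253 (2005), 1--24.

\bibitem[DZ01]{DZ01} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem[Fer91]{Fer91} E.~V.~Ferapontov, \emph{Differential geometry of nonlocal Hamiltonian operators of hydrodynamic type}, Funct. Anal. Appl. 25 (1991), 195--204.

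\bibitem[Fer95]{Fer95} E.~V.~Ferapontov, \emph{Nonlocal Hamiltonian operators of hydrodynamic type: differential geometry and applications}, Amer. Math. Soc. Transl. (2) 170 (1995), 33--58.

\bibitem[Get02]{Get02} E.~Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. 111 (2002), 535--560.

\bibitem[GF70]{GF70} I.~M.~Gelfand, D.~B.~Fuks, \emph{Cohomology of the Lie algebra of formal vector fields}, Math. USSR Izv. 4 (1970), 327--342.

\bibitem[LSV23]{LSV23} P.~Lorenzoni, S.~Shadrin, R.~Vitolo, \emph{Miura-reciprocal transformations and localizable Poisson pencils}, arXiv preprint, January 2023.

\bibitem[LWZ23]{LWZ23} S.-Q.~Liu, Z.~Wang, Y.~Zhang, \emph{Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations}, arXiv:2305.10851.

\bibitem[LZ05]{LZ05} S.-Q.~Liu, Y.~Zhang, \emph{Deformations of semisimple bihamiltonian structures of hydrodynamic type}, J. Geom. Phys. 54 (2005), 427--453.

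\bibitem[LZ11]{LZ11} S.-Q.~Liu, Y.~Zhang, \emph{Jacobi structures of evolutionary partial differential equations}, Adv. Math. 227 (2011), 73--130.

\bibitem[LZ13]{LZ13} S.-Q.~Liu, Y.~Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies I: a special case}, Comm. Math. Phys. 324 (2013), 897--935.

\bibitem[Mal02]{Mal02} A.~Ya.~Maltsev, \emph{The averaging of non-local Hamiltonian structures in Whitham's method}, Int. J. Math. Math. Sci. 30 (2002), 399--434; numbering as in arXiv:solv-int/9910011.

\bibitem[MN01]{MN01} A.~Ya.~Maltsev, S.~P.~Novikov, \emph{On the local systems Hamiltonian in the weakly nonlocal Poisson brackets}, Phys. D 156 (2001), 53--80.

\bibitem[Mok01]{Mok01} O.~I.~Mokhov, \emph{Compatible and almost compatible pseudo-Riemannian metrics}, Funct. Anal. Appl. 35 (2001), 100--110.

\bibitem[Tsa91]{Tsa91} S.~P.~Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991), 397--419.

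\bibitem[Zak98]{Zak98} V.~E.~Zakharov, \emph{Description of the $n$-orthogonal curvilinear coordinate systems and Hamiltonian integrable systems of hydrodynamic type I}, Duke Math. J. 94 (1998), 103--139.

\bibitem[ZF85]{ZF85} A.~B.~Zamolodchikov, V.~A.~Fateev, \emph{Nonlocal (parafermion) currents in two-dimensional conformal quantum field theory and self-dual critical points in $Z_N$-symmetric statistical systems}, Sov. Phys. JETP 62 (1985), 215--225.

\end{thebibliography}

\end{document}
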